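\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Paracompactness and countable compactness]
{Free topological groups determine paracompactness and countable compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Tychonoff spaces are $M$-equivalent (resp., $A$-equivalent) if their free (resp., free Abelian) topological groups are topologically isomorphic. These relations are known to preserve compactness, pseudocompactness and the Lindel\"of property, and they do not preserve normality. We prove that they preserve paracompactness and countable compactness. Both results come from theorems about a continuous linear map $T:C_p(X)\to C_p(Y)$ with a continuous linear right inverse. If the supports of $T$ have bounded cardinality and $X$ is countably compact, then so is $Y$. If $X$ is metacompact, meta-Lindel\"of or linearly Lindel\"of, then so is $Y$, with no restriction on the supports. We also show that paracompactness is preserved by isomorphisms of free locally convex spaces and, in the class of $k$-spaces, by linear homeomorphisms of $C_p$-spaces.
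\end{abstract}

\maketitle

\section{Introduction}\label{intro}
All spaces considered below are Tychonoff. The linear space of continuous real functions on $X$ is denoted by $C(X)$, and by $C_p(X)$ when it carries the topology of pointwise convergence. We write $F(X)$, $A(X)$ and $L(X)$ for the free topological group, the free Abelian topological group (both in the sense of Markov) and the free locally convex space over $X$. Spaces $X$ and $Y$ are called {\em $M$-equivalent}, {\em $A$-equivalent}, {\em $L$-equivalent} or {\em $l$-equivalent} if, respectively, $F(X)\cong F(Y)$, $A(X)\cong A(Y)$, $L(X)\cong L(Y)$ or $C_p(X)\cong C_p(Y)$, as topological groups or topological vector spaces. Each of these four relations implies the next one. For background we refer to \cite{ar1}, \cite[Section 7.10]{at}, \cite{si} and \cite{tk}.

Graev \cite{gr} discovered that $M$-equivalent spaces need not be homeomorphic, which raised the problem of deciding which topological properties are $M$-invariant. Compactness and pseudocompactness are, by the work of Graev \cite{gr} and Arhangel'skii \cite{ar}. So is the covering dimension (Pestov \cite{p}). Velichko \cite{ve} proved that the Lindel\"of property is $l$-invariant, and Bouziad \cite{bo} extended this to the Lindel\"of number. On the other hand, metrizability and local compactness are not $M$-invariant, and neither is normality, see Okunev \cite{ok} and \cite[Section 7.10]{at}. Recent results on $A$-invariants can be found in \cite{kk}.

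Two basic covering properties appear on neither list:
\begin{center}
{\em Is paracompactness $M$-invariant? Is countable compactness?}
\end{center}
To the best of our knowledge both questions have remained open, for $M$-equivalence as well as for $A$-equivalence. The standard approach regards $Y$ as a closed subset of $A(X)$. It gives a positive answer when $A(X)$ is paracompact, or when all finite powers of $X$ are countably compact. It cannot work in general, because $A(X)$ contains closed copies of all powers $X^n$ and neither property is finitely productive.

We answer both questions. A topological group $H$ is called a {\em retract} of a topological group $G$ if there are continuous homomorphisms $i:H\to G$ and $r:G\to H$ with $r\circ i=\mathrm{id}_H$.

\begin{thm}\label{main}
Suppose that $A(Y)$ is a retract of $A(X)$, or that $F(Y)$ is a retract of $F(X)$.
\begin{itemize}
\item[(i)] If $X$ is paracompact, then $Y$ is paracompact.
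\item[(ii)] If $X$ is countably compact, then $Y$ is countably compact.
\end{itemize}
In particular, paracompactness and countable compactness are $A$-invariant and $M$-invariant.
\end{thm}

Our starting point is the paper of Valov \cite{va}. For a continuous linear map $T:C_p(X)\to C_p(Y)$, let $\supp_T(y)$ be the finite set of points on which the functional $f\mapsto T(f)(y)$ depends. Valov proved that $\dim Y\leq m\cdot\dim X$ if $T$ is onto and $|\supp_T(y)|\leq m$ for all $y\in Y$. The idea behind that result is that the supports vary lower semi-continuously, and that a bound on their size and on their coefficients makes the finite representation of $T(f)(y)$ survive at the points of a compactification of $Y$, see \cite[Proposition 2.1]{va}. We use this idea to decide which points of $\beta Y$ belong to $Y$.

Let us say that a continuous linear map $T:C_p(X)\to C_p(Y)$ {\em splits} if there is a continuous linear map $S:C_p(Y)\to C_p(X)$ with $T\circ S=\mathrm{id}$. Every linear homeomorphism splits.

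\begin{thm}\label{compact}
Suppose that $T:C_p(X)\to C_p(Y)$ splits.
\begin{itemize}
\item[(i)] If $X$ is countably compact and there is $m$ with $|\supp_T(y)|\leq m$ for all $y\in Y$, then $Y$ is countably compact.
\item[(ii)] If $X$ is linearly Lindel\"of, then $Y$ is linearly Lindel\"of.
\end{itemize}
\end{thm}
No bound on the supports of the right inverse is required in (i). The bound on the supports of $T$ is used in an essential way, and we make no claim about countable compactness under arbitrary $l$-equivalences.

For paracompactness the size of the supports plays another role: it bounds the number of steps in the construction of a refinement. We call a family $\{f_s\}_{s\in I}\subset C(X)$ {\em locally finite} if the indexed family of its cozero sets is locally finite, and we consider the following condition on $T$:
\begin{itemize}
\item[$(*)$] the function $\sum_{s\in I}|T(f_s)|$ is continuous on $Y$ for every locally finite family $\{f_s\}_{s\in I}\subset C(X)$.
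\end{itemize}

\begin{thm}\label{cover}
Suppose that $T:C_p(X)\to C_p(Y)$ splits.
\begin{itemize}
\item[(i)] If $X$ is metacompact (resp., meta-Lindel\"of), then so is $Y$.
\item[(ii)] If $X$ is paracompact and $T$ satisfies $(*)$, then $Y$ is paracompact.
\end{itemize}
\end{thm}
Here a space is metacompact (resp., meta-Lindel\"of) if each of its open covers has a point-finite (resp., point-countable) open refinement. The closest earlier results are the theorems of Velichko and Bouziad. From their proofs we borrow the idea of an iteration which stops at each point because a finite support gets exhausted.

\begin{cor}\label{cor}
Paracompactness is $L$-invariant. Metacompactness, the meta-Lindel\"of property and the linear Lindel\"of property are $l$-invariant. If $Y$ is $l$-equivalent to a paracompact space and $Y$ is either a $k$-space or collectionwise normal, then $Y$ is paracompact.
\end{cor}
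In general paracompactness is not $l$-invariant, see Example \ref{ex}. So $L$-equivalence is the weakest of the four relations which preserves it.

The paper is organized as follows. Section 2 collects the properties of supports and describes the operators induced by homomorphisms of free objects. Section 3 contains the two main constructions, one with ultrafilters and one with open covers. The theorems are proved in Section 4, which ends with examples concerning their hypotheses.

\section{Supports and operators induced by homomorphisms}
For $f\in C(X)$ let $\coz f=\{x\in X:f(x)\neq 0\}$. Let $T:C_p(X)\to C_p(Y)$ be a continuous linear map. We need the following standard facts, see \cite{ar1}, \cite{bd} and \cite[Proposition 2.1]{va}:
\begin{itemize}
\item[(2.1)] For every $y\in Y$ there are a unique finite set $\supp_T(y)\subset X$ and unique non-zero numbers $\lambda_T(y,x)$, $x\in\supp_T(y)$, such that
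$$T(f)(y)=\sum_{x\in\supp_T(y)}\lambda_T(y,x)f(x)\quad\hbox{for all }f\in C(X).$$
We put $a_T(y)=\sum_{x\in\supp_T(y)}|\lambda_T(y,x)|$.
\item[(2.2)] For $U\subset X$ let $\supp_T^{-1}(U)=\{y\in Y:\supp_T(y)\cap U\neq\varnothing\}$. Then $\coz T(f)\subset\supp_T^{-1}(\coz f)$ for every $f\in C(X)$.
\item[(2.3)] The set $\supp_T^{-1}(U)$ is open whenever $U\subset X$ is open. Indeed, if $x\in\supp_T(y)\cap U$, take $f$ with $f(x)=1$ which vanishes outside $U$ and at the other points of $\supp_T(y)$. Then $y\in\coz T(f)\subset\supp_T^{-1}(U)$.
\end{itemize}
If $\{f_s\}_{s\in I}$ is locally finite and $y\in Y$, then only finitely many $f_s$ are non-zero somewhere on $\supp_T(y)$. Hence the sum in $(*)$ has finitely many non-zero terms at each point. Note also that all sets $\supp_T(y)$ are non-empty when $T$ is onto.

The next lemma is well known, and we include its short proof.
\begin{lem}\label{bounded}
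Let $T:C_p(X)\to C_p(Y)$ have a continuous linear right inverse $S$, and let $X$ be pseudocompact. Then $Y$ is pseudocompact and the functions $a_T$ and $a_S$ are bounded.
\end{lem}
\begin{proof}
If $Y$ is not pseudocompact, there is a locally finite sequence of pairwise disjoint non-empty open sets $U_n\subset Y$. Pick $y_n\in U_n$ and $g\in C(Y)$ with $g(y_n)=n\cdot a_T(y_n)$ for all $n$. Since $g=T(S(g))$, we have $n\cdot a_T(y_n)\leq a_T(y_n)\|S(g)\|$, where $\|\cdot\|$ is the supremum norm. This is impossible, because $a_T(y_n)>0$ and $S(g)$ is bounded.

Thus $C(X)$ and $C(Y)$ are Banach spaces. The maps $T$ and $S$ have closed graphs, so they are bounded operators. For $y\in Y$ choose $f$ with $\|f\|\leq 1$ whose value at each $x\in\supp_T(y)$ is the sign of $\lambda_T(y,x)$. Then $a_T(y)=T(f)(y)\leq\|T\|$. In the same way $a_S(x)\leq\|S\|$ for all $x\in X$.
\end{proof}

\begin{pro}\label{free}
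Let $G$ stand for one of $F$, $A$, $L$, and let $G(Y)$ be a retract of $G(X)$. Then there is a map $T:C_p(X)\to C_p(Y)$ which splits and satisfies $(*)$. If $G$ is $F$ or $A$, then $T$ can be chosen so that $|\supp_T(y)|\leq a_T(y)$ for all $y\in Y$.
\end{pro}
\begin{proof}
Let $i:G(Y)\to G(X)$ and $r:G(X)\to G(Y)$ be continuous homomorphisms with $r\circ i=\mathrm{id}$. For $G=L$ they are linear, being continuous and additive. Every continuous map $\Phi$ of $X$ into a Banach space has a unique extension to a continuous homomorphism $\widehat\Phi$ on $G(X)$, and the same holds for $Y$. Define
$$T(f)=(\widehat f\circ i)|Y,\qquad S(g)=(\widehat g\circ r)|X.$$
Each $i(y)$ is a finite word in, or a finite linear combination of, points of $X$. So $T(f)(y)$ is a fixed linear combination of finitely many values of $f$, and $T$ is linear and pointwise continuous. The same is true for $S$. By uniqueness of extensions, $\widehat{S(g)}=\widehat g\circ r$. Hence $T(S(g))=(\widehat g\circ r\circ i)|Y=g$.

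Let $\{f_s\}_{s\in I}\subset C(X)$ be locally finite. Then $\Phi(x)=(f_s(x))_{s\in I}$ defines a continuous map $\Phi:X\to\ell_1(I)$, and the coordinates of $\widehat\Phi$ are the homomorphisms $\widehat f_s$. Therefore
$\sum_{s\in I}|T(f_s)(y)|=\|\widehat\Phi(i(y))\|_1$
is a continuous function of $y$.

Finally, if $G$ is $F$ or $A$, then the coefficients $\lambda_T(y,x)$ are non-zero integers. So $|\supp_T(y)|\leq a_T(y)$.
\end{proof}

The following lemma is a variant of Arhangel'skii's observation \cite{ar} that supports of bounded sets are bounded.
\begin{lem}\label{kspace}
If $Y$ is a $k$-space, then every continuous linear map $T:C_p(X)\to C_p(Y)$ satisfies $(*)$.
\end{lem}
\begin{proof}
Let $\{f_s\}_{s\in I}$ be locally finite and $K\subset Y$ be compact. It is enough to show that $T(f_s)|K=0$ for all but finitely many $s$. Suppose this fails. At each point only finitely many $T(f_s)$ are non-zero. So we can choose inductively distinct $s_n\in I$ and points $y_n\in K$ such that $T(f_{s_n})(y_n)\neq 0$ and $T(f_{s_k})(y_n)=0$ for $k>n$. Next, choose numbers $c_n$ inductively so that $\sum_{k\leq n}c_kT(f_{s_k})(y_n)=n$. The function $f=\sum_kc_kf_{s_k}$ is continuous, and $T(f)(y_n)=n$ for all $n$ by (2.1). This contradicts the compactness of $K$.
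\end{proof}

\section{Two constructions}
Throughout this section $T:C_p(X)\to C_p(Y)$ and $S:C_p(Y)\to C_p(X)$ are continuous linear maps with $T\circ S=\mathrm{id}$.

For a compact space $K$ we identify $C(K)^*$ with the space $M(K)$ of signed Radon measures and give it the weak$^*$ topology. The mass which a moving measure gives to a moving point need not vary continuously. The next lemma, proved by a standard near-maximum argument, provides a substitute for continuity.

\begin{lem}\label{osc}
Let $Z$ be a non-empty space and $K$ be compact. Let $k:Z\to K$ and $z\mapsto\sigma_z\in M(K)$ be continuous maps with $\sup_z\|\sigma_z\|<\infty$. Then for every $\varepsilon>0$ there is a non-empty open set $Z'\subset Z$ on which the function $b(z)=\sigma_z(\{k(z)\})$ has oscillation at most $4\varepsilon$.
\end{lem}
\begin{proof}
Let $c=\sup_{z\in Z}|\sigma_z|(K\setminus\{k(z)\})$, and choose $z_0$ such that $|\sigma_{z_0}|(K\setminus\{k(z_0)\})>c-\varepsilon$. By regularity, there is $h\in C(K)$ with $\|h\|\leq 1$ which vanishes on an open neighborhood $W$ of $k(z_0)$ and satisfies $\sigma_{z_0}(h)>c-\varepsilon$. Take a continuous $g:K\to[0,1]$ which is $0$ outside $W$ and is $1$ on an open neighborhood $W'\subset W$ of $k(z_0)$. The set
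$$Z'=\{z\in Z:k(z)\in W',\ \sigma_z(h)>c-\varepsilon,\ |\sigma_z(g)-\sigma_{z_0}(g)|<\varepsilon\}$$
is open and contains $z_0$.

Let $z\in Z'$. Then $|\sigma_z|(K\setminus W)>c-\varepsilon$ and $k(z)\in W$. By the definition of $c$, we get $|\sigma_z|(W\setminus\{k(z)\})<\varepsilon$. Since $g(k(z))=1$, this gives $|\sigma_z(g)-b(z)|<\varepsilon$. Hence $|b(z)-\sigma_{z_0}(g)|<2\varepsilon$.
\end{proof}

Let $\kappa$ be an infinite regular cardinal. A point $x\in X$ is a {\em complete accumulation point} of a family $(x_\alpha)_{\alpha<\kappa}$ in $X$ if $|\{\alpha:x_\alpha\in U\}|=\kappa$ for every neighborhood $U$ of $x$. We call $X$ {\em $\kappa$-compact} if every such family has a complete accumulation point. Countable compactness is $\omega$-compactness. A space is {\em linearly Lindel\"of} if and only if it is $\kappa$-compact for every uncountable regular $\kappa$.

Let $\Omega\subset\beta\kappa$ be the space of uniform ultrafilters on $\kappa$, that is, of ultrafilters all of whose members have cardinality $\kappa$. The sets $\Omega_M=\{p\in\Omega:M\in p\}$, where $M\subset\kappa$ and $|M|=\kappa$, form a base of $\Omega$. We use the following fact:
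\begin{itemize}
\item[(3.1)] If $X$ is $\kappa$-compact, $(x_\alpha)_{\alpha<\kappa}$ is a family in $X$ and $|M|=\kappa$, then $(x_\alpha)$ converges in $X$ along some $p\in\Omega_M$.
\end{itemize}
To see this, take a complete accumulation point $x$ of $(x_\alpha)_{\alpha\in M}$. The sets $\{\alpha\in M:x_\alpha\in U\}$, where $U$ is a neighborhood of $x$, form a filter base consisting of sets of size $\kappa$, and such a base extends to a uniform ultrafilter.

\begin{pro}\label{ultra}
Let $X$ be $\kappa$-compact and $(y_\alpha)_{\alpha<\kappa}$ be a family in $Y$. Suppose there is an integer $m$ such that for every $\alpha$ we have
$$|\supp_T(y_\alpha)|\leq m,\quad a_T(y_\alpha)\leq m,\quad a_S(x)\leq m\ \hbox{ for all }x\in\supp_T(y_\alpha).$$
Then $(y_\alpha)_{\alpha<\kappa}$ has a complete accumulation point in $Y$.
\end{pro}
\begin{proof}
Repeating points with zero coefficients if necessary, we can write
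$$T(f)(y_\alpha)=\sum_{i=1}^m\lambda_{i\alpha}f(x_{i\alpha}),\qquad f\in C(X),$$
where $x_{i\alpha}\in\supp_T(y_\alpha)$ and $\sum_i|\lambda_{i\alpha}|\leq m$. For $x\in X$ consider the measure
$$\sigma_x=\sum_{y\in\supp_S(x)}\lambda_S(x,y)\delta_y\in M(\beta Y).$$
Then $\|\sigma_x\|=a_S(x)$, and $\sigma_x(g)=S(g|Y)(x)$ for all $g\in C(\beta Y)$. In particular, the map $x\mapsto\sigma_x$ is continuous. The equality $T\circ S=\mathrm{id}$ gives
\begin{equation*}
\delta_{y_\alpha}=\sum_{i=1}^m\lambda_{i\alpha}\sigma_{x_{i\alpha}}.\tag{3.2}
\end{equation*}

For $p\in\Omega$ let $y(p)$, $\lambda_i(p)$ and $\sigma_i(p)$ be the limits along $p$ of $y_\alpha$, $\lambda_{i\alpha}$ and $\sigma_{x_{i\alpha}}$. They are taken in three compact spaces: $\beta Y$, $[-m,m]$ and the closed ball of radius $m$ in $M(\beta Y)$. So the limits exist and depend continuously on $p$. Put $b_i(p)=\sigma_i(p)(\{y(p)\})$.

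\begin{claim}
There are $i\leq m$ and a set $M\subset\kappa$ of size $\kappa$ such that $b_i(p)\neq 0$ for all $p\in\Omega_M$.
\end{claim}
The number of terms in (3.2) does not depend on $\alpha$, so we may pass to the limit and obtain $\delta_{y(p)}=\sum_{i=1}^m\lambda_i(p)\sigma_i(p)$. Evaluating both sides on the set $\{y(p)\}$, we get $1=\sum_{i=1}^m\lambda_i(p)b_i(p)$. Since $\sum_i|\lambda_i(p)|\leq m$, it follows that $\max_i|b_i(p)|\geq 1/m$ for every $p\in\Omega$.

Apply Lemma \ref{osc} successively to $b_1,\dots,b_m$, each time on the open set obtained at the previous step. This gives a set $\Omega_M$ on which every $b_i$ has oscillation less than $1/m$. Take $p_0\in\Omega_M$ and $i$ with $|b_i(p_0)|\geq 1/m$. Then $b_i$ has no zeros on $\Omega_M$. $\diamondsuit$

\smallskip
Fix $i$ and $M$ as in Claim 1. By (3.1), the single family $(x_{i\alpha})_{\alpha<\kappa}$ converges along some $p\in\Omega_M$ to a point $x\in X$. Then $\sigma_i(p)=\sigma_x$, and so $\sigma_x(\{y(p)\})=b_i(p)\neq 0$. This means that $y(p)\in\supp_S(x)\subset Y$. Since $p$ is uniform, $y(p)$ is a complete accumulation point of $(y_\alpha)_{\alpha<\kappa}$.
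\end{proof}
Only one of the $m$ families $(x_{i\alpha})_{\alpha<\kappa}$ had to converge in $X$. This is why no assumption on the powers of $X$ is needed.

We turn to open covers. For $y\in Y$ consider the finite set
$$K(y)=\bigcup\{\supp_S(x):x\in\supp_T(y)\}\subset Y.$$
Fix an open cover $\mathcal V$ of $Y$. Let $\mathcal G$ be the set of all continuous $g:Y\to[0,1]$ such that $\coz g$ is contained in a member of $\mathcal V$. The sets $\Int g^{-1}(1)$, $g\in\mathcal G$, cover $Y$. For a finite sequence $t=(g_1,\dots,g_n)\in\mathcal G^n$, $n\geq 0$, and for $g\in\mathcal G$ put
$$v_t=\prod_{k=1}^n(1-g_k),\qquad W(t,g)=\supp_S^{-1}\big(\coz v_t\cap\Int g^{-1}(1)\big).$$
For the empty sequence $v_t=1$. We write $t|k$ for $(g_1,\dots,g_k)$. Applying (2.2) and (2.3) to $S$, we obtain:
\begin{itemize}
\item[(3.3)] For every $t$ the sets $W(t,g)$, $g\in\mathcal G$, are open in $X$ and cover $\coz S(v_t)$.
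\end{itemize}

\begin{pro}\label{tree}
Suppose that for every finite sequence $t$ in $\mathcal G$ and every $g\in\mathcal G$ we are given an open set $N(t,g)\subset Y$ such that:
\begin{itemize}
\item[(1)] $N(t,g)\subset\supp_T^{-1}(W(t,g))$;
\item[(2)] $\coz v_t\subset\bigcup_{g\in\mathcal G}N(t,g)$.
\end{itemize}
For $t=(g_1,\dots,g_n)$ with $n\geq 1$ let
$$N_t=\bigcap_{k=1}^nN\big(t|(k-1),g_k\big),\qquad U_t=N_t\cap\coz g_n.$$
Then we have:
\begin{itemize}
\item[(a)] If $y\in N_t$, then the length of $t$ is at most $|K(y)|$;
\item[(b)] The sets $U_t$ form an open cover of $Y$ which refines $\mathcal V$.
\end{itemize}
\end{pro}
\begin{proof}
$(a)$ Let $y\in N_t$ and $1\leq k\leq n$. By (1), some $x\in\supp_T(y)$ belongs to $W(t|(k-1),g_k)$. Hence there is $z_k\in\supp_S(x)\subset K(y)$ with $v_{t|(k-1)}(z_k)\neq 0$ and $g_k(z_k)=1$. The first condition says that $g_j(z_k)\neq 1$ for all $j<k$. Since $g_j(z_j)=1$, the points $z_1,\dots,z_n$ are distinct. So $n\leq|K(y)|$.

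$(b)$ Each $U_t$ is open and is contained in a member of $\mathcal V$. Suppose that some $y\in Y$ belongs to no $U_t$. Put $N_\varnothing=Y$. We show by induction that for every $n$ there is $t\in\mathcal G^n$ with $y\in N_t$ and $v_t(y)=1$. This is clear for $n=0$. Given such a $t$, condition (2) provides $g$ with $y\in N(t,g)$. Let $t'$ be the sequence $t$ followed by $g$. Then $y\in N_{t'}$. Since $y\notin U_{t'}$, we have $g(y)=0$, and hence $v_{t'}(y)=1$. This completes the induction. For $n>|K(y)|$ we get a contradiction with $(a)$.
\end{proof}

\section{Proofs}
\textit{Proof of Theorem $\ref{compact}$.}
Let $S$ be a continuous linear right inverse of $T$.

(i) A countably compact space is pseudocompact, so $a_T$ and $a_S$ are bounded by Lemma \ref{bounded}. After enlarging $m$, every sequence in $Y$ satisfies the hypotheses of Proposition \ref{ultra} with $\kappa=\omega$. Thus every sequence in $Y$ has a cluster point.

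(ii) Let $\kappa$ be regular and uncountable, and let $(y_\alpha)_{\alpha<\kappa}$ be a family in $Y$. For each $\alpha$ the inequalities from Proposition \ref{ultra} hold with some integer $m_\alpha$. One value of $m_\alpha$ is taken on a set of size $\kappa$. By Proposition \ref{ultra}, the corresponding subfamily has a complete accumulation point in $Y$, and then so does the whole family. $\Box$

\medskip
\textit{Proof of Theorem $\ref{cover}$.}
Let $S$ be a continuous linear right inverse of $T$ and $\mathcal V$ be an open cover of $Y$. We keep the notation of Proposition \ref{tree} and write $f_t=S(v_t)$, so that $T(f_t)=v_t$. In both parts we choose suitable sets $N(t,g)$.

(i) Let $X$ be metacompact.
\begin{claim}
For every $t$ there is a point-finite family of open sets $W'(t,g)\subset W(t,g)$, $g\in\mathcal G$, which covers $\coz f_t$.
\end{claim}
For $k\in\mathbb Z$ let
$$H_k=\{x:2^k\leq|f_t(x)|\leq 2^{k+1}\},\qquad B_k=\{x:2^{k-1}<|f_t(x)|<2^{k+2}\}.$$
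By (3.3), the sets $W(t,g)$ together with $X\setminus H_k$ form an open cover of $X$. Take a point-finite open refinement of this cover. Assign each of its members that meets $H_k$ to one $g$ for which $W(t,g)$ contains it, and let $W_k(g)$ be the union of the members assigned to $g$. The family $\{W_k(g)\}_{g\in\mathcal G}$ is point-finite and covers $H_k$. Each point of $X$ lies in finitely many $B_k$. So the sets $W'(t,g)=\bigcup_k(W_k(g)\cap B_k)$ are as required. $\diamondsuit$

\smallskip
Put $N(t,g)=\supp_T^{-1}(W'(t,g))$. These sets are open by (2.3) and satisfy condition (1) of Proposition \ref{tree}. Condition (2) holds because $\coz v_t\subset\supp_T^{-1}(\coz f_t)$ by (2.2). Since supports are finite, the family $\{N(t,g)\}_{g\in\mathcal G}$ is point-finite for every $t$. By induction on $n$, each $y\in Y$ belongs to $N_t$ for only finitely many $t\in\mathcal G^n$. By Proposition \ref{tree}$(a)$, there are no such $t$ when $n>|K(y)|$. Hence $\{U_t\}$ is a point-finite open refinement of $\mathcal V$.

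The meta-Lindel\"of case is obtained by replacing point-finite families with point-countable ones throughout.

(ii) Let $X$ be paracompact and let $T$ satisfy $(*)$. Fix $t$ and an integer $k\geq 1$. By (3.3), the sets $W(t,g)$ together with $\{x:|f_t(x)|<1/k\}$ form an open cover of $X$. Take a locally finite partition of unity subordinated to this cover \cite[Theorem 5.1.9]{en}. Adding up suitable members, we get a locally finite family $\{u_{t,k,g}\}_{g\in\mathcal G}\subset C(X)$ such that $\coz u_{t,k,g}\subset W(t,g)$ and
$$\sum_{g\in\mathcal G}u_{t,k,g}(x)=1\quad\hbox{whenever }|f_t(x)|\geq 1/k.$$
Define
$$h_{t,k,g}=T(u_{t,k,g}\cdot f_t),\qquad N(t,g)=\bigcup_{k\geq 1}\coz h_{t,k,g}.$$

\begin{claim}
The sets $N(t,g)$ satisfy conditions $(1)$ and $(2)$ of Proposition $\ref{tree}$.
\end{claim}
Condition (1) follows from (2.2). Let $v_t(y)\neq 0$. Choose $k$ so large that at every $x\in\supp_T(y)$ either $f_t(x)=0$ or $|f_t(x)|\geq 1/k$. Then $f_t=\sum_gu_{t,k,g}\cdot f_t$ on the finite set $\supp_T(y)$, and only finitely many terms are non-zero there. By (2.1),
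$$0\neq v_t(y)=T(f_t)(y)=\sum_{g\in\mathcal G}h_{t,k,g}(y).$$
So $y\in N(t,g)$ for some $g$. $\diamondsuit$

\begin{claim}
For all $t$ and all $k,l\geq 1$ the sets $\{y:|h_{t,k,g}(y)|>1/l\}$, $g\in\mathcal G$, form a locally finite family in $Y$.
\end{claim}
We argue as for partitions of unity in \cite{mi}. Let $y_0\in Y$, and let $\mathcal G_0$ be the finite set of all $g$ with $h_{t,k,g}(y_0)\neq 0$. By $(*)$, the function $\sum_{g\notin\mathcal G_0}|h_{t,k,g}|$ is continuous. It vanishes at $y_0$, so it is less than $1/l$ on a neighborhood of $y_0$. That neighborhood misses all the sets with $g\notin\mathcal G_0$. $\diamondsuit$

\smallskip
Enumerating the pairs $(k,l)$, we can thus write $N(t,g)=\bigcup_{j\geq 1}N^j(t,g)$, where $\{N^j(t,g)\}_{g\in\mathcal G}$ is a locally finite family of open sets for all $t$ and $j$. For $t=(g_1,\dots,g_n)$ and a sequence $J=(j_1,\dots,j_n)$ of positive integers let
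$$N_t^J=\bigcap_{k=1}^nN^{j_k}\big(t|(k-1),g_k\big).$$
For fixed $J$ the family $\{N^J_t\}_{t\in\mathcal G^n}$ is locally finite. This follows by induction on $n$. Indeed, each point has a neighborhood which meets only finitely many of the sets of length $n-1$. For each of the corresponding sequences $s\in\mathcal G^{n-1}$, a smaller neighborhood meets only finitely many of the sets $N^{j_n}(s,g)$.

There are countably many sequences $J$, and $U_t=\bigcup_J(N_t^J\cap\coz g_n)$. By Proposition \ref{tree}$(b)$, the sets $N^J_t\cap\coz g_n$ form a $\sigma$-locally finite open cover of $Y$ which refines $\mathcal V$. A regular space in which every open cover has such a refinement is paracompact, by Michael's theorem \cite{mi}, \cite[Theorem 5.1.11]{en}. $\Box$

\medskip
The argument in (i) also gives a short proof of the Velichko--Bouziad theorem. If the Lindel\"of number of $X$ is at most $\tau$, where $\tau$ is infinite, then for each $t$ at most $\tau$ of the sets $W(t,g)$ suffice to cover $\coz f_t$. Taking the other sets $W'(t,g)$ empty, we get at most $\tau$ non-empty sets $U_t$.

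\medskip
\textit{Proof of Theorem $\ref{main}$.}
Let $T$ be the map from Proposition \ref{free}. It splits and satisfies $(*)$, so (i) follows from Theorem \ref{cover}(ii). Suppose that $X$ is countably compact. By Lemma \ref{bounded}, the function $a_T$ is bounded by some integer $m$. Then $|\supp_T(y)|\leq a_T(y)\leq m$ for all $y\in Y$, and (ii) follows from Theorem \ref{compact}(i). $\Box$

\medskip
\textit{Proof of Corollary $\ref{cor}$.}
The first statement follows from Proposition \ref{free} with $G=L$ and Theorem \ref{cover}(ii). The second one follows from Theorem \ref{cover}(i) and Theorem \ref{compact}(ii). Let $Y$ be $l$-equivalent to a paracompact space. If $Y$ is a $k$-space, apply Lemma \ref{kspace} and Theorem \ref{cover}(ii). In any case $Y$ is metacompact, and a collectionwise normal metacompact space is paracompact by the Michael--Nagami theorem \cite[Theorem 5.3.3]{en}. $\Box$

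\medskip
We finish with two examples, for which no novelty is claimed. The first combines a space in the style of Bing's Example G \cite{bi} with the usual way of producing equivalent spaces by collapsing a closed set, see \cite{ok} and \cite{tk}.

\begin{exa}\label{ex}
{\em Condition $(*)$ cannot be omitted from Theorem $\ref{cover}$(ii), even when $T$ is a linear homeomorphism.}

Let $D$ be an uncountable discrete space. Let $E$ be the vector space with Hamel basis $D$, equipped with the weakest topology in which all linear functionals are continuous. Like every space with a weak topology, $E$ embeds densely in a power of $\mathbb R$. So $E$ has no uncountable disjoint family of non-empty open sets. Let $Y$ be the Tychonoff space obtained from $E$ by making all points of $E\setminus D$ isolated. The set $D$ is closed and discrete in $Y$, but its points have no pairwise disjoint neighborhoods. Hence $Y$ is not paracompact.

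Extending functions on $D$ by linearity, we get a continuous linear extension operator $\mathbb R^D\to C_p(Y)$. Therefore $C_p(Y)\cong\mathbb R^D\times C_0$, where $C_0=\{g\in C_p(Y):g|D=0\}$. Let $Z=(Y\setminus D)\cup\{\infty\}$, where the points of $Y\setminus D$ are isolated and the basic neighborhoods of $\infty$ are the sets $\{\infty\}\cup\{y\in Y\setminus D:|g(y)|<1\}$, $g\in C_0$. The space $Z$ is Hausdorff and has at most one non-isolated point, so it is paracompact. Moreover, $C_0$ is naturally isomorphic to $\{h\in C_p(Z):h(\infty)=0\}$. Thus
$$C_p(D\oplus Z)\cong\mathbb R^D\times\mathbb R\times C_0\cong C_p(Y),$$
and $Y$ is $l$-equivalent to the paracompact space $D\oplus Z$.
\end{exa}

\begin{exa}
{\em In Theorems $\ref{compact}$ and $\ref{cover}$ it is not enough to assume that $T$ is onto.}

Let $Y$ be the Mr\'owka--Isbell space of an infinite maximal almost disjoint family, and let $X=\beta Y$. Since $Y$ is pseudocompact, the restriction map $T:C_p(X)\to C_p(Y)$ is a continuous linear bijection. Its supports are singletons. It satisfies $(*)$, because a locally finite family on a compact space has finitely many non-zero members. However, $Y$ is separable and contains an uncountable closed discrete set. So $Y$ is not countably compact, linearly Lindel\"of or meta-Lindel\"of.
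\end{exa}

\end{document}
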